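\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\cR}{\mathcal R}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ric}{\operatorname{Ric}^W}

\title{A short proof of the eigenvalue estimate\\ for the Kohn-Dirac operator on CR manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the estimate of Habib and Leitner for the eigenvalues of the Kohn-Dirac operator on a closed CR manifold, including its equality case. The estimate comes from one integration by parts and the Cauchy-Schwarz inequality. We also shorten the proofs that the limiting manifolds have at most two Webster Ricci eigenvalues. An example shows that the original equality statement has to be corrected in the two extremal degrees.
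\end{abstract}

\section{Introduction}

The subject of this paper is the Kohn-Dirac operator $D$ of a closed, strictly pseudoconvex CR manifold of dimension $2m+1$ whose contact distribution is spin (cf.\ \cite{Pe,L18}). Its square preserves a splitting $\Sigma=\Sigma_0\oplus\dots\oplus\Sigma_m$ of the spinor bundle. For positive Webster scalar curvature, Habib and Leitner \cite[Thm.~4.1]{HL} bounded the eigenvalues of $D^2$ on each $\Sigma_r$ from below, and showed that equality produces a CR twistor spinor. They went on to determine the Webster Ricci tensor in the presence of such a spinor \cite[Thms.~5.1 and 6.2]{HL}. We give simpler proofs of these three theorems.

The model for these results is Kirchberg's inequality on K\"ahler manifolds \cite{K86}, whose limiting case was studied in \cite{Hij,Mo,Pi}. The first CR version, for nonnegative Webster Ricci curvature, is due to Leitner \cite{L18}. The proof in \cite{HL}, the only one we know, goes through four earlier formulas. A spinorial Ricci identity with torsion terms leads to a Schr\"odinger-Lichnerowicz formula, which contains the derivative $\nabla_T$ along the characteristic vector field. A third formula eliminates $\nabla_T$, and a fourth splits the norm of the covariant derivative by means of the twistor operator.

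Our proof starts from the commutator of a $(1,0)$-derivative and a $(0,1)$-derivative. In it, $\nabla_T$ occurs only as a pure trace, and the Webster torsion does not occur at all. We contract the commutator with a trace-free tensor, integrate by parts and apply Cauchy-Schwarz. None of the four formulas is needed as input. For the classification, \cite{HL} uses a long formula for $[\nabla_X,D^2]$, the differential and codifferential of the Ricci form, and a joint induction on four assertions. We replace these by a second use of the same integral identity, and by a Riccati equation for the Ricci tensor.

Several ingredients are not new. Our integral identity contains the integrated forms of the Weitzenb\"ock formulas of \cite{Pe,L18}, which have a precursor in Tanaka's work on the Kohn Laplacian \cite{Ta}. Homma \cite{Ho} derives Bochner identities on K\"ahler manifolds from algebraic relations between symbols in a similar way. The last elementary step of the estimate is that of \cite{HL}. Prolonging a twistor equation is a classical technique \cite{BFGK,Pi}, and the use of traces of powers of the Ricci tensor is Moroianu's idea \cite{Mo}.

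Two points in the equality case need attention. First, the constancy of the scalar curvature requires unique continuation for the eigenspinor. This is left implicit in \cite{HL}, and we prove it. Second, for $r\in\{0,m\}$ the bound is zero, and two of the conclusions stated in \cite{HL} are false: the eigenspinor need not be a twistor spinor, and the scalar curvature need not be constant. We prove all the other assertions of the theorem.

Sections \ref{s:cr} and \ref{s:spin} fix notation and derive the integral identity. The main result is Theorem \ref{t:main}, whose proof is complete at the end of Section \ref{s:est}. Sections \ref{s:gen} and \ref{s:mid} contain the classification, and Section \ref{s:ex} the counterexamples in the extremal degrees.

\section{Review of pseudo-Hermitian geometry}\label{s:cr}

We use the normalizations of \cite{HL}; the facts recalled here can be found in \cite{Ta,We,DT}.

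Let $(M^{2m+1},H,J)$ be a connected, strictly pseudoconvex CR manifold with pseudo-Hermitian form $\theta$, characteristic vector field $T$ and metric $g=\frac12d\theta(\cdot,J\cdot)$ on $H$. The Tanaka-Webster connection $\nabla$ preserves $H$, $g$, $J$ and $T$. For $X,Y\in H$ its torsion is
\[
\Tor(X,Y)=d\theta(X,Y)T,\qquad \Tor(T,X)=\tau X,
\]
where the Webster torsion $\tau$ is symmetric and anticommutes with $J$. For $X\in H$ the map $\Tor(X,\cdot)$ is trace-free. Hence, on a closed manifold, the $\nabla$-divergence of a section of $H$ has integral zero with respect to $\theta\wedge(d\theta)^m$. The first Bianchi identity for $X,Y,Z\in H$ reads
\begin{equation}\label{e:bianchi}
\sum_{\rm cyclic}R(X,Y)Z=\sum_{\rm cyclic}d\theta(X,Y)\,\tau Z .
\end{equation}

Let $Z_1,\dots,Z_m$ be a local unitary frame of $H^{1,0}$, with conjugates $Z_{\bar j}$. Then $g(Z_j,Z_{\bar k})=\delta_{jk}$ and $d\theta(Z_j,Z_{\bar k})=2i\delta_{jk}$. We write $\nabla_j$ and $\nabla_{\bar j}$ for the derivatives along this frame. Iterated derivatives are tensorial, and repeated indices, barred or not, are summed from $1$ to $m$.

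Put $R_{j\bar kp\bar q}=g(R(Z_j,Z_{\bar k})Z_p,Z_{\bar q})$. For the triple $(Z_j,Z_{\bar k},Z_p)$, the right side of \eqref{e:bianchi} has no $(1,0)$-part. Therefore $R_{j\bar kp\bar q}$ is symmetric in $j,p$ and, by conjugation, in $\bar k,\bar q$. The Hermitian part of the Webster Ricci tensor $\Ric$, the Webster scalar curvature $S$ and the Ricci $(1,1)$-form $\rho$ are given by
\[
R_{j\bar k}=R_{j\bar kp\bar p},\qquad S=2R_{j\bar j},\qquad \rho(Z_j,Z_{\bar k})=iR_{j\bar k}.
\]
The form $\theta$ is called pseudo-Einstein if $\rho=\frac{S}{4m}d\theta$.

\section{Spinors on CR manifolds}\label{s:spin}

From now on $H$ is spin, with spinor bundle $\Sigma$. The Hermitian product $\langle\cdot,\cdot\rangle$ is linear in its first argument, and $(\cdot,\cdot)$ denotes its integral. Clifford multiplication defines the operators
\[
\e_j=\tfrac1{\sqrt2}Z_j\cdot\ ,\qquad \iota_j=\e_j^*=-\tfrac1{\sqrt2}Z_{\bar j}\cdot\ ,
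\]
which are components of parallel tensors. The $\e_j$ anticommute with each other, so do the $\iota_j$, and $\e_k\iota_j+\iota_j\e_k=\delta_{jk}$. A $(1,1)$-form $\eta$ acts by
\begin{equation}\label{e:form}
\eta\cdot{}=2\eta(Z_p,Z_{\bar q})\left(\e_q\iota_p-\tfrac12\delta_{pq}\right).
\end{equation}
Let $\Sigma_r$, $0\le r\le m$, be the subbundle on which $d\theta\cdot{}=2i(2r-m)$. Equivalently,
\begin{equation}\label{e:number}
\e_j\iota_j=r,\qquad \iota_j\e_j=m-r\qquad\text{on }\Sigma_r .
\end{equation}
The $\e_j$ raise the degree $r$ by one and the $\iota_j$ lower it by one. By \eqref{e:number}, a spinor of positive degree that is killed by every $\iota_j$ is zero. So is a spinor of degree less than $m$ that is killed by every $\e_j$.

The Kohn-Dirac operator is $D=D_++D_-$, where
\[
D_+=\sqrt2\,\e_j\nabla_{\bar j},\qquad D_-=-\sqrt2\,\iota_j\nabla_j
\]
are formal adjoints of each other. It is standard that $D_\pm^2=0$ \cite[Sec.~6]{L21}, which is why $D^2$ preserves the degree. Replacing $(J,\theta)$ by $(-J,-\theta)$ leaves $g$, $\nabla$, $S$ and $D$ unchanged. It interchanges $D_+$ with $D_-$ and $\Sigma_r$ with $\Sigma_{m-r}$. We refer to this as \emph{conjugation}.

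The spinorial curvature $\sigma(X,Y)$ is one half of the Clifford action of the $(1,1)$-form $g(R(X,Y)\cdot,\cdot)$. Thus
\begin{equation}\label{e:comm}
\nabla_j\nabla_{\bar k}-\nabla_{\bar k}\nabla_j=\sigma_{j\bar k}-2i\delta_{jk}\nabla_T,
\qquad \sigma_{j\bar k}=R_{j\bar kp\bar q}\,\e_q\iota_p-\tfrac12R_{j\bar k}.
\end{equation}
Put $\cR=R_{j\bar k}\e_k\iota_j$. By \eqref{e:form} we have $\cR=\frac S4-\frac i2\rho$, where $\rho$ acts by Clifford multiplication. The symmetries of $R_{j\bar kp\bar q}$ annihilate the skew expressions $\iota_j\iota_p$ and $\e_k\e_q$, so that
\begin{equation}\label{e:contr}
\sigma_{j\bar j}=\cR-\tfrac S4,\qquad
\iota_j\sigma_{j\bar k}=\tfrac12R_{j\bar k}\iota_j,\qquad
\e_k\sigma_{j\bar k}=-\tfrac12R_{j\bar k}\e_k .
\end{equation}
We write $|\nabla_{10}\varphi|^2=\sum_j|\nabla_j\varphi|^2$ and $|\nabla_{01}\varphi|^2=\sum_j|\nabla_{\bar j}\varphi|^2$.

\begin{prop}\label{p:id}
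Let $M$ be closed, $\varphi\in\Gamma(\Sigma_r)$ and $t\in\mathbb R$. With $Q_t=\frac S4+(t-\frac12)i\rho$,
\[
\|D\varphi\|^2=2t\|\nabla_{10}\varphi\|^2+2(1-t)\|\nabla_{01}\varphi\|^2+(Q_t\varphi,\varphi)+4i(tm-r)(\nabla_T\varphi,\varphi).
\]
\end{prop}

\begin{proof}
Let $P_{jk}=t\delta_{jk}-\e_k\iota_j=(t-1)\delta_{jk}+\iota_j\e_k$. This tensor is parallel, so integration by parts gives
\begin{align*}
(P_{jk}\nabla_j\nabla_{\bar k}\varphi,\varphi)&=-(P_{jk}\nabla_{\bar k}\varphi,\nabla_{\bar j}\varphi)=(1-t)\|\nabla_{01}\varphi\|^2-\tfrac12\|D_+\varphi\|^2,\\
(P_{jk}\nabla_{\bar k}\nabla_j\varphi,\varphi)&=-(P_{jk}\nabla_j\varphi,\nabla_k\varphi)=-t\|\nabla_{10}\varphi\|^2+\tfrac12\|D_-\varphi\|^2 .
\end{align*}
Subtract and insert \eqref{e:comm}. The formula follows, since $P_{jj}=tm-r$ on $\Sigma_r$ and, by \eqref{e:contr}, $P_{jk}\sigma_{j\bar k}=t(\cR-\frac S4)-\frac12\cR=-\frac12Q_t$.
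\end{proof}

\section{Eigenvalue estimates}\label{s:est}

A section $\varphi$ of $\Sigma_r$ is a \emph{CR twistor spinor} if
\begin{equation}\label{e:tw}
\nabla_j\varphi=\e_j\chi,\qquad\nabla_{\bar j}\varphi=\iota_j\psi
\end{equation}
for some $\chi\in\Gamma(\Sigma_{r-1})$ and $\psi\in\Gamma(\Sigma_{r+1})$. Contraction gives $D_-\varphi=-\sqrt2(m-r+1)\chi$ and $D_+\varphi=\sqrt2(r+1)\psi$, so \eqref{e:tw} is the equation $T_r\varphi=0$ of \cite{HL}. We call $\varphi$ \emph{holomorphic} if $D_+\varphi=0$ and \emph{antiholomorphic} if $D_-\varphi=0$.

For any $\varphi\in\Gamma(\Sigma_r)$ we have $|D_+\varphi|^2=\sqrt2\langle\nabla_{\bar j}\varphi,\iota_jD_+\varphi\rangle$, and $\sum_j|\iota_jD_+\varphi|^2=(r+1)|D_+\varphi|^2$ by \eqref{e:number}. The Cauchy-Schwarz inequality and conjugation give
\begin{equation}\label{e:cs}
|D_+\varphi|^2\le2(r+1)|\nabla_{01}\varphi|^2,\qquad |D_-\varphi|^2\le2(m-r+1)|\nabla_{10}\varphi|^2 .
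\end{equation}
Both are equalities exactly when \eqref{e:tw} holds.

In the proof of the theorem, the next lemma serves only to show that $S$ is constant in the equality case.

\begin{lem}\label{l:dense}
If $\varphi\not\equiv0$ is an antiholomorphic CR twistor spinor of degree $r>0$, then the set $\{\varphi\ne0\}$ is dense.
\end{lem}

\begin{proof}
We have $\nabla_j\varphi=0$ and $\nabla_{\bar j}\varphi=\iota_j\psi$. Put $u=-2i\nabla_T\varphi$. Commuting derivatives yields
\begin{equation}\label{e:prol}
\iota_k\nabla_j\psi-\delta_{jk}u=\sigma_{j\bar k}\varphi,\qquad
\iota_k\nabla_{\bar j}\psi-\iota_j\nabla_{\bar k}\psi=\sigma_{\bar j\bar k}\varphi .
\end{equation}
The corresponding homogeneous systems, for $\xi_j\in\Sigma_{r+1}$ and $v\in\Sigma_r$, have only the zero solution. Indeed, if $\iota_k\xi_j=\delta_{jk}v$, then $\iota_k^2=0$ gives $\iota_kv=0$ for every $k$, so $v=0$ and $\xi_j=0$. If $\iota_k\xi_j=\iota_j\xi_k$, then $\iota_l\iota_k\xi_j$ is skew in $l,k$ and symmetric in $k,j$. It is therefore zero, and $\xi_j=0$.

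Thus \eqref{e:prol} expresses $\nabla_j\psi$ and $\nabla_{\bar j}\psi$ linearly in terms of $\varphi$, and $(\varphi,\psi)$ solves a linear ordinary differential equation along every curve tangent to $H$. By Chow's theorem \cite{Ch}, any two points of a connected contact manifold are joined by a piecewise smooth curve of this kind. Hence the pair $(\varphi,\psi)$ vanishes nowhere. But $\psi$ vanishes on every open set on which $\varphi$ does.
\end{proof}

Let $\beta_r$ be the pointwise largest modulus of an eigenvalue of $i\rho$ on $\Sigma_r$ if $r\ne\frac m2$, and let $\beta_{m/2}=0$. Put
\[
a_r=\frac{m\max(r+1,m-r+1)}{m\max(r+1,m-r+1)-\min(r,m-r)} .
\]

\begin{thm}\label{t:main}
Let $M^{2m+1}$ be a closed, strictly pseudoconvex CR manifold with $H$ spin and $S>0$. For $0\le r\le m$, every eigenvalue $\lambda$ of $D^2$ on $\Sigma_r$ satisfies
\[
\lambda\ \ge\ a_r\inf_M\left(\frac S4-\frac{\beta_r^2}{2S}-\frac{(2r-m)^2}{8m^2}S\right).
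\]
Suppose that equality holds, and let $\varphi$ be an eigenspinor for $\lambda$.
\begin{enumerate}
\item If $0<r<m$, then $\varphi$ is a CR twistor spinor and $S$ is constant.
\item If $r>\frac m2$, then $D_-\varphi=0$, and if $r<\frac m2$, then $D_+\varphi=0$. In both cases $\rho\cdot\varphi=\frac S{4m}d\theta\cdot\varphi$.
\end{enumerate}
\end{thm}

\begin{proof}
Take $t=r/m$ in Proposition \ref{p:id}, so that the term with $\nabla_T$ is absent. Let $\gamma=\frac{2r-m}{2m}$, and let $B$ be the function under the infimum. Pointwise on $\Sigma_r$,
\begin{equation}\label{e:amgm}
Q_t=\frac S4+\gamma\,i\rho\ \ge\ \frac S4-|\gamma|\beta_r\ \ge\ \frac S4-\frac{\beta_r^2}{2S}-\frac{\gamma^2S}2=B .
\end{equation}
Together with \eqref{e:cs}, this gives
\begin{equation}\label{e:chain}
\|D\varphi\|^2\ge\frac{r}{m(m-r+1)}\|D_-\varphi\|^2+\frac{m-r}{m(r+1)}\|D_+\varphi\|^2+\inf_MB\;\|\varphi\|^2 .
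\end{equation}
The smaller of the two fractions is $1-1/a_r$, and $\|D_-\varphi\|^2+\|D_+\varphi\|^2=\|D\varphi\|^2=\lambda\|\varphi\|^2$. Hence $\lambda/a_r\ge\inf B$, which is the estimate.

Suppose that equality holds. The first fraction in \eqref{e:chain} is strictly the larger one if $r>\frac m2$, and strictly the smaller one if $r<\frac m2$. This forces $D_-\varphi=0$ or $D_+\varphi=0$, respectively. At points where $\varphi\ne0$, equality in \eqref{e:amgm} gives $\beta_r=|\gamma|S$ and, if $\gamma\ne0$, also $\rho\cdot\varphi=i\gamma S\varphi=\frac S{4m}d\theta\cdot\varphi$. This proves the second assertion. At the same points,
\begin{equation}\label{e:const}
\inf_MB=B=\left(\tfrac14-\gamma^2\right)S=\frac{r(m-r)}{m^2}\,S .
\end{equation}

Now let $0<r<m$. Both inequalities \eqref{e:cs} were used with positive weight, so $\varphi$ is a CR twistor spinor. It remains to extend \eqref{e:const} to all of $M$, and for this we may use any eigenspinor for $\lambda$ in $\Sigma_r$. There is one that is holomorphic or antiholomorphic. For $r\neq\frac m2$ we have just seen this. For $r=\frac m2$ we have $\lambda>0$, and we take a nonzero summand of $\lambda\varphi=D_+D_-\varphi+D_-D_+\varphi$. By Lemma \ref{l:dense} or its conjugate, \eqref{e:const} holds on a dense set. Hence $S$ is constant.
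\end{proof}

\begin{rk}
For $r\in\{0,m\}$ we have $\beta_r=S/2$, so the bound is zero and equality means only that $D\varphi=0$. Section \ref{s:ex} shows that both conclusions of the first assertion can fail in these degrees.
\end{rk}

\section{CR twistor spinors in $\Sigma_r$: the pseudo-Einstein case}\label{s:gen}

In this section and the next, $S$ is constant, $0<r<m$ and $s=r+1$. We consider an antiholomorphic CR twistor spinor $\varphi\not\equiv0$ in $\Sigma_r$ that is an eigenspinor of $\rho$:
\begin{equation}\label{e:setting}
\nabla_j\varphi=0,\qquad\nabla_{\bar j}\varphi=\iota_j\psi,\qquad\rho\cdot\varphi=ic\varphi\quad(c\in\mathbb R).
\end{equation}
Up to conjugation, equality in Theorem \ref{t:main} with $r\ne\frac m2$ leads to this situation. We put
\[
K=\frac{S+2c}{4r},\qquad\alpha=\frac{S-2(2r+1)K}{2(m+1)},\qquad\nu=\alpha-K,\qquad E_{j\bar k}=R_{j\bar k}-K\delta_{jk},
\]
so that $\cR\varphi=rK\varphi$. We regard $E$ as a Hermitian $m\times m$ matrix.

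Let $A_{jk}=g(\tau Z_j,Z_k)$ and $\tau_j=A_{jk}\iota_k$. The first Bianchi identity for $(Z_j,Z_k,Z_{\bar q})$ and for $(T,Z_{\bar j},Z_p)$ gives
\begin{equation}\label{e:bianchi2}
R(Z_j,Z_k)Z_{\bar q}=2i(\delta_{kq}\tau Z_j-\delta_{jq}\tau Z_k),\qquad R(T,Z_{\bar j})Z_p=(\nabla_p\tau)Z_{\bar j}.
\end{equation}
By \eqref{e:form}, the symmetry of $A$ and $\sigma_{\bar j\bar k}=-\sigma_{jk}^*$, it follows that
\begin{equation}\label{e:sigma}
\begin{gathered}
\sigma_{jk}=2i(\e_j\tau_k-\e_k\tau_j),\qquad\sigma_{\bar j\bar k}=2i(\iota_k\tau_j^*-\iota_j\tau_k^*),\\
\e_j\,\sigma(T,Z_{\bar j})=-\tfrac12(\nabla_k\bar A_{jk})\e_j .
\end{gathered}
\end{equation}

\begin{lem}\label{l:der}
Under the assumptions \eqref{e:setting},
\begin{gather}
E_{j\bar k}\iota_j\varphi=0,\qquad\tau_j\varphi=0,\qquad\nabla_T\varphi=\tfrac{i\alpha}4\varphi,\qquad D\psi=\tfrac{K+\alpha}{\sqrt2}\varphi,\label{e:d1}\\
2s\nabla_j\psi=-(E_{j\bar k}-\nu\delta_{jk})\e_k\varphi,\qquad\nabla_{\bar j}\psi=2i\tau_j^*\varphi,\label{e:d2}\\
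\nabla_T\psi=\tfrac{i\alpha}4\psi-\tfrac1{2s}(\nabla_k\bar A_{jk})\e_j\varphi .\label{e:d3}
\end{gather}
\end{lem}

\begin{proof}
Let $w=\iota_j\nabla_j\psi$. As $D_+\psi=0$, we have $D\psi=-\sqrt2\,w$. Contract the first equation of \eqref{e:prol} with $\delta_{jk}$, $\iota_j$ and $\e_k$ in turn. By \eqref{e:contr},
\begin{gather*}
w=(\cR-\tfrac S4)\varphi+mu,\qquad-\iota_k(w+u)=\tfrac12R_{j\bar k}\iota_j\varphi,\\
s\nabla_j\psi=-\tfrac12R_{j\bar k}\e_k\varphi+\e_ju .
\end{gather*}
Applying $\e_k$ to the second equation gives $w+u=-\frac1{2r}\cR\varphi$. The first one then becomes
\begin{equation}\label{e:u}
(m+1)u=\left(\tfrac S4-\tfrac{2r+1}{2r}\cR\right)\varphi .
\end{equation}
So far the condition on $\rho\cdot\varphi$ has not been used. With $\cR\varphi=rK\varphi$ we get $u=\frac\alpha2\varphi$ and $w=-\frac{K+\alpha}2\varphi$. Substituting back gives the formulas for $E_{j\bar k}\iota_j\varphi$, $\nabla_T\varphi$, $D\psi$ and $\nabla_j\psi$.

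By \eqref{e:sigma}, the spinors $2i\tau_j^*\varphi$ solve the second system in \eqref{e:prol}. Its solution is unique, so they equal $\nabla_{\bar j}\psi$. Next, $\nabla_j\varphi=0$ implies $\sigma_{jk}\varphi=0$, that is, $\e_j\tau_k\varphi=\e_k\tau_j\varphi$. As in Lemma \ref{l:dense}, this gives $\e_l\e_j\tau_k\varphi=0$, and so $\tau_k\varphi=0$ because $r<m$. Finally, $\nabla_{\tau Z_{\bar j}}\varphi=0$ since $\tau Z_{\bar j}\in H^{1,0}$. Commuting $\nabla_T$ and $\nabla_{\bar j}$ on $\varphi$ therefore gives $\iota_j(\nabla_T\psi-\frac{i\alpha}4\psi)=\sigma(T,Z_{\bar j})\varphi$. Applying $\e_j$ yields \eqref{e:d3}.
\end{proof}

The following is \cite[Thm.~5.1]{HL}, without the hypotheses $S>0$ and $r\ne\frac m2$.

\begin{thm}\label{t:einstein}
Let $M$ be closed, $S$ constant and $0<r<m$. Let $\varphi\not\equiv0$ be an antiholomorphic CR twistor spinor in $\Sigma_r$ with $\rho\cdot\varphi=\frac S{4m}d\theta\cdot\varphi$. Then $\tau=0$, the form $\theta$ is pseudo-Einstein, and $D_+\varphi$ is a holomorphic CR twistor spinor.
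\end{thm}

\begin{proof}
Here $K=\frac S{2m}$, so $\tr E=0$. With $\kappa=\frac K{m+1}$ we have $\nu=-2s\kappa$ and $K+\alpha=2(m-r)\kappa$. Proposition \ref{p:id}, applied to $\psi\in\Gamma(\Sigma_s)$ with $t=\frac12$, says that
\begin{equation}\label{e:half}
\|D\psi\|^2=\|\nabla_{10}\psi\|^2+\|\nabla_{01}\psi\|^2+\tfrac S4\|\psi\|^2+2i(m-2s)(\nabla_T\psi,\psi).
\end{equation}
Lemma \ref{l:der} determines every term. From \eqref{e:d1} and $\sqrt2s\|\psi\|^2=(\varphi,D\psi)$,
\[
\|D\psi\|^2=2(m-r)^2\kappa^2\|\varphi\|^2,\qquad\|\psi\|^2=\frac{(m-r)\kappa}s\|\varphi\|^2 .
\]
Write $|E|^2=\sum|E_{j\bar k}|^2$ and $|A|^2=\sum|A_{jk}|^2$. For $z\in\mathbb C^m$ one has $|z_k\e_k\varphi|^2=|z|^2|\varphi|^2-|\bar z_k\iota_k\varphi|^2$. Hence \eqref{e:d2} and the first two equations of \eqref{e:d1} give
\[
|\nabla_{10}\psi|^2=\Big(\frac{|E|^2}{4s^2}+(m-r)\kappa^2\Big)|\varphi|^2,\qquad|\nabla_{01}\psi|^2=4|A|^2|\varphi|^2 .
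\]
Pair \eqref{e:d3} with $\psi$ and integrate by parts. Since $\nabla_k\varphi=0$,
\[
(\nabla_T\psi,\psi)-\frac{i\alpha}4\|\psi\|^2=\frac1{2s}(\tau_k^*\varphi,\nabla_{\bar k}\psi)=-\frac is\int_M|A|^2|\varphi|^2 .
\]
Insert all this into \eqref{e:half}. The terms with $\kappa^2$ cancel, because $\frac S4-\frac{(m-2s)\alpha}2=s(2m-2r-1)\kappa$. What remains is
\[
\int_M\left(|E|^2+8ms|A|^2\right)|\varphi|^2=0 .
\]
By Lemma \ref{l:dense}, $E=0$ and $A=0$. Now \eqref{e:d2} reads $\nabla_j\psi=\frac\nu{2s}\e_j\varphi$ and $\nabla_{\bar j}\psi=0$, so $\psi$ is a holomorphic CR twistor spinor.
\end{proof}

\section{CR twistor spinors in $\Sigma_{m/2}$}\label{s:mid}

In the middle degree, Theorem \ref{t:main} gives no information on $\rho\cdot\varphi$. As in \cite{HL}, we now assume $\tau=0$ and drop compactness. Then $R(T,\cdot)=0$ and $R(Z_j,Z_k)=0$ by \eqref{e:bianchi2}. In particular, $\Ric$ on $H$ reduces to its Hermitian part. The arguments work in every degree $0<r<m$. We begin with \cite[Prop.~6.1]{HL}.

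\begin{prop}
If $\tau=0$ and $S$ is constant, then $\rho$ preserves the space of antiholomorphic CR twistor spinors in $\Sigma_r$.
\end{prop}

\begin{proof}
The operator $\nabla_T$ commutes with $\nabla_j$ and $\nabla_{\bar j}$, so it preserves this space. By \eqref{e:u}, so does $\cR=\frac S4-\frac i2\rho$.
\end{proof}

This space is finite-dimensional by the proof of Lemma \ref{l:dense}. The operator $i\rho$ is symmetric for the $L^2$ product over a small ball, which is definite by the same lemma. So the space is spanned by solutions of \eqref{e:setting}. For $r=\frac m2$ the constants are
\[
K=\frac S{2m}+\frac cm,\qquad\alpha=-K+\frac S{2(m+1)},\qquad\nu=-\frac2m\Big(c+\frac{(m+2)S}{4(m+1)}\Big),
\]
and $\tr E=-c$. The next theorem contains \cite[Thm.~6.2]{HL}.

\begin{thm}\label{t:two}
Let $\tau=0$, let $S$ be constant, and let $\varphi\not\equiv0$ satisfy \eqref{e:setting} with $0<r<m$. Then $(\Ric-K)(\Ric-\alpha)=0$ on $H$. For $r=\frac m2$ the following holds.
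\begin{itemize}
\item If $c=0$, then $\theta$ is pseudo-Einstein and $D_+\varphi$ is a holomorphic CR twistor spinor.
\item If $c=-\frac{(m+2)S}{4(m+1)}$, then $\Ric=0$, and $\varphi$ is parallel when $M$ is closed.
\item Otherwise $\Ric$ has the two distinct eigenvalues $\alpha$ and $K$, with nonzero multiplicities $r_0=-\frac{2c}{\alpha-K}$ and $2m-r_0$.
\end{itemize}
\end{thm}

\begin{proof}
By Lemma \ref{l:der} we have $\nabla_{\bar j}\psi=0$, $\nabla_T\psi=\frac{i\alpha}4\psi$ and $\iota_j\nabla_j\psi=-\frac{K+\alpha}2\varphi$. Apply \eqref{e:comm} to $\psi$ and contract with $\iota_j$. This gives
\[
\tfrac{K+\alpha}2\iota_k\psi=\tfrac12R_{j\bar k}\iota_j\psi+\tfrac\alpha2\iota_k\psi,\qquad\text{that is,}\qquad E_{j\bar k}\iota_j\psi=0 .
\]
Differentiate along $Z_l$, and use \eqref{e:d2} and $E_{j\bar k}\iota_j\varphi=0$:
\[
2s(\nabla_lE_{j\bar k})\iota_j\psi=(E_{l\bar j}-\nu\delta_{lj})E_{j\bar k}\,\varphi .
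\]
Since $R(T,\cdot)$ and $R(Z_l,Z_j)$ vanish, the second Bianchi identity gives $\nabla_lE_{j\bar k}=\nabla_jE_{l\bar k}$. Pairing with $\varphi$, we obtain the Riccati equation
\[
2s\,\nabla_VE=|\varphi|^2(E^2-\nu E),\qquad V=\langle\iota_j\psi,\varphi\rangle Z_j .
\]
It implies $2s\,V(\tr E^n)=n|\varphi|^2(\tr E^{n+1}-\nu\tr E^n)$ for $n\ge1$. By Lemma \ref{l:dense}, if $\tr E^n$ is constant, then $\tr E^{n+1}=\nu\tr E^n$ is constant too. As $\tr E$ is constant, $\tr E^n=\nu^{n-1}\tr E$ for all $n\ge1$. Hence
\[
|E^2-\nu E|^2=\tr E^4-2\nu\tr E^3+\nu^2\tr E^2=0,
\]
which is the first claim.

Let $r=\frac m2$, so that $\tr E^2=-\nu c$. If $c=0$, then $E=0$, and \eqref{e:d2} shows that $\psi$ is a holomorphic CR twistor spinor. In the second case $\nu=0$, so again $E=0$. Then $c=0$, and therefore $S=K=\alpha=0$. Now \eqref{e:d1} gives $\nabla_T\varphi=0$ and $D\psi=0$. On a closed manifold $\sqrt2s\|\psi\|^2=(\varphi,D\psi)=0$, so $\varphi$ is parallel. In the last case, $\nu\neq0$ is an eigenvalue of $E$ of complex multiplicity $-c/\nu\ne0$. The eigenvalue $0$ occurs as well, since $E_{j\bar k}\iota_j\varphi=0$ and $\varphi\not\equiv0$.
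\end{proof}

\section{Examples}\label{s:ex}

We show that the first assertion of Theorem \ref{t:main} fails for $r=0$. By conjugation it also fails for $r=m$.

\subsection{A limiting spinor that is not a twistor spinor}

Let $M$ be the unit sphere in $\mathbb C^{m+1}$ with its standard form $\theta$. Then $H$ is spin, $\tau=0$, $S$ is a positive constant and $R_{j\bar k}=\frac S{2m}\delta_{jk}$. By \eqref{e:comm} and \eqref{e:bianchi2}, the line bundle $\Sigma_0$ has curvature $\frac{iS}{8m}d\theta$. The connection $\nabla-\frac{iS}{8m}\theta$ is thus flat. As $M$ is simply connected, there is a nowhere vanishing section $\varphi_0$ of $\Sigma_0$ with $\nabla_j\varphi_0=\nabla_{\bar j}\varphi_0=0$.

Let $\varphi=z_1\varphi_0$, where $z_1$ is the first complex coordinate. Then $\nabla_{\bar j}\varphi=0$, so $D\varphi=0$ and equality holds in Theorem \ref{t:main}. A CR twistor spinor of degree $0$ satisfies $\nabla_j\varphi=0$, because $\Sigma_{-1}=0$. Here, however, $\nabla_j\varphi=(Z_jz_1)\varphi_0$ does not vanish identically.

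\subsection{Equality with nonconstant scalar curvature}

Replace $\theta$ by $\tilde\theta=e^{2f}\theta$ on the sphere. By \cite[Sec.~7]{L21}, under the natural identification of the spinor bundles, sections of $\Sigma_0$ satisfy
\[
\tilde D_+\big(e^{-(m+2)f/2}\varphi\big)=e^{-(m+4)f/2}D_+\varphi .
\]
So $0$ is an eigenvalue on $\Sigma_0$ for every $\tilde\theta$. By \cite{Lee}, the new scalar curvature has the form $\tilde S=e^{-2f}(S+c_1\Delta_bf+c_2|df|_H|^2)$, where $\Delta_b$ is the sub-Laplacian and $c_1\ne0$ and $c_2$ are constants. Choose a $C^2$-small $f$ that vanishes near one point and has $f=0$, $df=0$, $\Delta_bf\ne0$ at another. Then $\tilde S$ is positive and nonconstant, while equality holds in Theorem \ref{t:main} for $r=0$.

\end{document}
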